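\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem*{kirszbraun}{Kirszbraun theorem}

\title{A Short Proof that a Union of\\ Euclidean Metric Spaces is Euclidean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
K.~Makarychev and Y.~Makarychev showed that a metric space covered by two subsets of Euclidean
distortion $D_A$ and $D_B$ has Euclidean distortion at most $7D_AD_B+2(D_A+D_B)$.
We prove their theorem in about a page, with the same target dimension and with the smaller bound $4D_AD_B$.
The proof uses only the Kirszbraun theorem, the triangle inequality, and the Cauchy--Schwarz inequality.
It needs no nets, no nearest points, and no reduction to finite spaces.
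\end{abstract}

\section{Introduction}
In this paper, we present a short solution to a problem of Naor.

\begin{question}\label{q:union}
Let $A$ and $B$ be subsets of a metric space that admit Euclidean embeddings with distortions $D_A$ and $D_B$.
Can the Euclidean distortion of $A\cup B$ be bounded in terms of $D_A$ and $D_B$ alone?
\end{question}

\noindent K.~Makarychev and Y.~Makarychev~\cite[Theorem~1.1]{MM} showed that it can.
Their bound is $7D_AD_B+2(D_A+D_B)$ in general and $8.93$ when $D_A=D_B=1$. We prove the bound $4D_AD_B$.

\medskip
The question arose in the work of Mendel and Naor~\cite{MN}, who obtained the bound $(D_A+2)(D_B+2)-2$
for embeddings into ultrametrics. In the Euclidean setting, no bound below $3$ is possible, even for
$D_A=D_B=1$~\cite{MM}; Ostrovskii and Randrianantoanina~\cite{OR} extended this lower bound to $L_p$, $1\le p<\infty$.
Recently, Chakarov, Mahabadi, Y.~Makarychev, and Vakilian~\cite{CMMV} embedded unions of $k$ isometrically
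Euclidean sets with distortion $O(k^{1.128}\log k)$, and with distortion less than $3.997$ for $k=2$.

The main difficulty is to extend the embedding of $B$ to a Lipschitz map on $A\cup B$.
In~\cite{MM}, this is done by building a net in $A$ whose scale varies with the distance to $B$,
proving that the nearest point map is Lipschitz on the net, applying the Kirszbraun theorem, and then
estimating the error off the net. In~\cite{CMMV}, extension constants are bounded through an equivalence
with metric sparsifiers.\footnote{Our account of~\cite{CMMV} follows the overview in its Section~1.2.
We have not compared our argument with the detailed proofs of its extension bounds or of the bound $3.997$.}
Both papers treat finite spaces first and then use compactness.
We instead assign a point of an auxiliary Hilbert space to \emph{every} pair in $A\times B$.
The extension and both of its estimates can then be read off from the Kirszbraun theorem.

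\begin{figure}[t]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
step & proof in \cite{MM} & this paper\\ \hline
extension & net and nearest points (Lemmas 2.4--2.6) & inequality (\ref{eq:key})\\ \hline
non-contraction & three cases (Claim 2.8) & inequality (\ref{eq:lower})\\ \hline
infinite spaces & compactness (Lemma 2.9) & no extra step\\ \hline
\end{tabular}
\caption{The steps of the original proof and what replaces them.}
\end{figure}

We keep two ideas from~\cite{MM}: the use of the Kirszbraun theorem, and the form of the embedding,
which consists of two extensions and a signed distance coordinate that makes up for their contraction.
Extension statements like our Lemma~\ref{lem:ext}, with other constants, appear in~\cite[Lemma~2.6]{MM} and~\cite{CMMV}.
Absorbing additive errors in extra orthogonal coordinates is a folklore device; a related lifting
is used for terminal embeddings~\cite{EFN}. Our contribution is to apply this device to all pairs at once,
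and to shorten the rest of the analysis.

\subsection{Preliminaries}
We write $\ell_2^m$ for Euclidean space of dimension $m$, where $m=\infty$ stands for separable Hilbert space.
For a set $I$, let $\ell_2(I)$ be the real Hilbert space with orthonormal basis $\{e_i:i\in I\}$.
All direct sums are orthogonal. For a nonempty set $S$ in a metric space, let $d(x,S)=\inf_{z\in S}d(x,z)$;
this is a $1$-Lipschitz function of $x$.
A map $\varphi$ into a Hilbert space has distortion at most $D\geq 1$ if, after rescaling,
\begin{equation}\label{eq:normal}
d(x,y)\leq\|\varphi(x)-\varphi(y)\|\leq D\,d(x,y)\qquad\text{for all }x,y.
\end{equation}
We rely on one classical result, due to Kirszbraun~\cite{K} in finite dimensions and to Valentine~\cite{V}
in general (see also~\cite{ALM}).

\begin{kirszbraun}
Let $H$ and $H'$ be real Hilbert spaces, not necessarily separable, and let $S\subset H$.
Every $L$-Lipschitz map from $S$ to $H'$ extends to an $L$-Lipschitz map from $H$ to $H'$.
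\end{kirszbraun}

\subsection{Our Results}
Our answer to Question~\ref{q:union} is the following.

\begin{theorem}\label{thm:main}
Let $(X,d)$ be a metric space with $X=A\cup B$. Suppose that $A$ embeds into $\ell_2^a$ with distortion $D_A$
and $B$ embeds into $\ell_2^b$ with distortion $D_B$, where $a,b\leq\infty$.
Then $X$ embeds into $\ell_2^{a+b+1}$ with distortion at most $4D_AD_B$.
\end{theorem}

The sets $A$ and $B$ may be infinite and may intersect.
Since $4D_AD_B<7D_AD_B+2(D_A+D_B)$ and $4<8.93$, the theorem contains both bounds of~\cite[Theorem~1.1]{MM}.
Our embedding also has the additional property stated in~\cite[Theorem~2.7]{MM}: it is non-contracting, and its
distances within $A$ and within $B$ are at least those of the given embeddings, normalized as in~(\ref{eq:normal}).

Section~\ref{sec:proof} contains the entire proof. In Section~\ref{sec:extensions}, we observe that other choices
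of its constants give the bound $D_AD_B+4\max(D_A,D_B)$, and the bound $3.993$ when $D_A=D_B=1$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We may assume that $A$ and $B$ are nonempty. Fix embeddings $\varphi_A:A\to\ell_2^a$ and $\varphi_B:B\to\ell_2^b$
that satisfy~(\ref{eq:normal}) with constants $D_A$ and $D_B$, and let $D=D_AD_B$.

The plan is to extend both embeddings to $X$ and then append one coordinate.
To extend $\varphi_B$, we place a copy of each $y\in B$ above each $x\in A$, at a height proportional to $d(x,y)$
and in a direction of its own. These copies are far enough apart that sending them back to $B$ is a Lipschitz map.
We extend this map and evaluate it at height zero.

\begin{lemma}\label{lem:ext}
The map $\varphi_B$ has an extension $\psi_B:X\to\ell_2^b$ such that
\begin{enumerate}
\item $\|\psi_B(x)-\psi_B(x')\|\leq 3D\,d(x,x')$ for all $x,x'\in A$;
\item $\|\psi_B(x)-\psi_B(y)\|\leq \frac32 D_B\,d(x,y)$ for all $x\in A$ and $y\in B$.
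\end{enumerate}
\end{lemma}
\begin{proof}
For $x\in A$ and $y\in B$, define points of $H=\ell_2^a\oplus\ell_2(A\times B)$ by
$$q_x=3\varphi_A(x)\oplus 0,\qquad p_{xy}=3\varphi_A(x)\oplus\tfrac32\,d(x,y)\,e_{(x,y)}.$$
Let $(x,y)\neq(x',y')$. Since $\frac19+\frac49+\frac49=1$, the triangle and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:key}
\begin{aligned}
d(y,y')&\leq\|\varphi_A(x)-\varphi_A(x')\|+d(x,y)+d(x',y')\\
&\leq\Bigl(9\|\varphi_A(x)-\varphi_A(x')\|^2+\tfrac94d(x,y)^2+\tfrac94d(x',y')^2\Bigr)^{1/2}
=\|p_{xy}-p_{x'y'}\|.
\end{aligned}
\end{equation}
Hence the map $p_{xy}\mapsto\varphi_B(y)$ is well defined and $D_B$-Lipschitz.
The Kirszbraun theorem extends it to a $D_B$-Lipschitz map $g:H\to\ell_2^b$. For $x,x'\in A$ and $y\in B$,
\begin{align*}
\|g(q_x)-g(q_{x'})\|&\leq D_B\|q_x-q_{x'}\|\leq 3D\,d(x,x'),\\
\|g(q_x)-\varphi_B(y)\|&\leq D_B\|q_x-p_{xy}\|=\tfrac32D_B\,d(x,y).
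\end{align*}
Let $\psi_B(x)=g(q_x)$ for $x\in A$ and $\psi_B(y)=\varphi_B(y)$ for $y\in B$.
The two definitions agree on $A\cap B$, by the last inequality with $x=y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\psi_B$ from Lemma~\ref{lem:ext}. The same lemma, with the roles of $A$ and $B$ exchanged,
gives an extension $\psi_A:X\to\ell_2^a$ of $\varphi_A$. Let $h(x)=d(x,B)-d(x,A)$ and
$$\Psi(x)=\sqrt{\tfrac43}\,\psi_A(x)\oplus\sqrt{\tfrac43}\,\psi_B(x)\oplus\sqrt{\tfrac52}\,D\,h(x)\in\ell_2^{a+b+1}.$$
Fix $x,y\in X$ and write
$$r=d(x,y),\quad u=\|\psi_A(x)-\psi_A(y)\|,\quad v=\|\psi_B(x)-\psi_B(y)\|,\quad w=|h(x)-h(y)|.$$
The distance $N=\|\Psi(x)-\Psi(y)\|$ satisfies $N^2=\frac43(u^2+v^2)+\frac52D^2w^2$. We show that $r\leq N\leq 4Dr$.

\smallskip
1. Suppose that $x,y\in A$; the case $x,y\in B$ is symmetric.
Then $N\geq u=\|\varphi_A(x)-\varphi_A(y)\|\geq r$.
We have $u\leq Dr$, and $v\leq 3Dr$ by item~1 of the lemma. Also $w\leq r$, since $h=d(\cdot,B)$ on $A$. Thus
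$$N^2\leq\bigl(\tfrac43(1+9)+\tfrac52\bigr)D^2r^2\leq 16D^2r^2.$$

2. Suppose that $x\in A$ and $y\in B$. Then $u,v\leq\frac32Dr$ by item~2 of the lemma, and
$w=d(x,B)+d(y,A)\leq 2r$. Thus
$$N^2\leq\bigl(\tfrac43(\tfrac94+\tfrac94)+\tfrac52\cdot4\bigr)D^2r^2=16D^2r^2.$$
For the lower bound, take any $z\in B$. Since $\psi_B$ is non-contracting on $B$, item~2 gives
$$r\leq d(x,z)+\|\psi_B(z)-\psi_B(y)\|\leq d(x,z)+\|\psi_B(z)-\psi_B(x)\|+v\leq\tfrac52D\,d(x,z)+v.$$
Taking the infimum over $z$, we get $r\leq v+\frac52D\,d(x,B)$. By symmetry, $r\leq u+\frac52D\,d(y,A)$.
We add these two inequalities and apply Cauchy--Schwarz:
\begin{equation}\label{eq:lower}
2r\leq u+v+\tfrac52Dw\leq\bigl(\tfrac34+\tfrac34+\tfrac52\bigr)^{1/2}N=2N.
\end{equation}
So $r\leq N\leq 4Dr$ for every pair of points.
\end{proof}

\section{Extensions to Theorem~\ref{thm:main}}\label{sec:extensions}
The constants above were chosen to keep the arithmetic easy. Leaving them free gives the following statement.

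\begin{theorem}\label{thm:param}
In the setting of Theorem~\ref{thm:main}, let $D=D_AD_B$ and $M=\max(D_A,D_B)$.
Suppose that $\lambda,\mu,\tau>0$ and $\sigma\geq1$ satisfy
$$\frac1{\lambda^2}+\frac2{\mu^2}=1\qquad\text{and}\qquad\frac2\sigma+\frac{(1+\mu M)^2}{\tau}\leq4.$$
Then $X$ embeds into $\ell_2^{a+b+1}$ with squared distortion at most
\begin{equation}\label{eq:param}
\max\bigl(\sigma(M^2+\lambda^2D^2)+\tau,\ 2\sigma\mu^2M^2+4\tau\bigr).
\end{equation}
\end{theorem}
\begin{proof}
By the first condition, inequality~(\ref{eq:key}) and Lemma~\ref{lem:ext} hold with $\lambda$ and $\mu$ in place of
$3$ and $\frac32$. Let $\Psi=\sqrt\sigma\,\psi_A\oplus\sqrt\sigma\,\psi_B\oplus\sqrt\tau\,h$,
and define $r,u,v,w,N$ as before.
If $x,y\in A$, then $r\leq u\leq Mr$, $v\leq\lambda Dr$, and $w\leq r$; the case $x,y\in B$ is symmetric.
If $x\in A$ and $y\in B$, then $u,v\leq\mu Mr$ and $w\leq2r$, and (\ref{eq:lower}) becomes
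$$2r\leq u+v+(1+\mu M)w\leq\Bigl(\frac2\sigma+\frac{(1+\mu M)^2}\tau\Bigr)^{1/2}N\leq2N.$$
In each case $N\geq r$, and $N^2=\sigma(u^2+v^2)+\tau w^2$ is at most $r^2$ times~(\ref{eq:param}).
\end{proof}

\begin{corollary}\label{cor:constants}
The distortion in Theorem~\ref{thm:main} can be made at most $D_AD_B+4\max(D_A,D_B)$.
If $D_A=D_B=1$, it can be made less than $3.993$.
\end{corollary}
\begin{proof}
Let $m=\min(D_A,D_B)$, so that $D=mM$. Take $\lambda^2=1+2/m$, $\mu^2=m+2$, $\sigma=1$, and $\tau=(m+3)M^2$.
This choice is admissible because $(1+\mu M)^2\leq2(1+\mu^2)M^2=2\tau$.
Then~(\ref{eq:param}) equals $M^2\max(m^2+3m+4,\,6m+16)\leq M^2(m+4)^2$.

For $D_A=D_B=1$, take $\lambda^2=\frac{29}3$, $\mu^2=\frac{29}{13}$, $\sigma=\frac54$, and
$\tau=\frac5{12}(1+\mu)^2<2.591$.
Then~(\ref{eq:param}) equals $\max(\frac{40}3+\tau,\,\frac{145}{26}+4\tau)<15.941<3.993^2$.
\end{proof}

\section{Open problems}
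We close with two questions from~\cite{MM} that our argument does not settle.

\begin{question}
What is the optimal distortion bound when $D_A=D_B=1$?
By~\cite[Theorem~1.2]{MM} and Corollary~\ref{cor:constants}, it lies in $[3,3.993)$.
\end{question}

\begin{question}
Must the bound grow quadratically in $t$ when $D_A=D_B=t$, as conjectured in~\cite{MM}?
Corollary~\ref{cor:constants} gives the upper bound $t^2+4t$.
\end{question}

\begin{thebibliography}{9}
\bibitem{ALM} D.~Azagra, E.~Le~Gruyer, and C.~Mudarra.
\newblock Kirszbraun's theorem via an explicit formula.
\newblock arXiv:1810.10288, 2018.

\bibitem{CMMV} D.~Chakarov, S.~Mahabadi, Y.~Makarychev, and A.~Vakilian.
\newblock Bourgain's theorem for a union of Euclidean metric spaces.
\newblock arXiv:2611.08546, 2026.

\bibitem{EFN} M.~Elkin, A.~Filtser, and O.~Neiman.
\newblock Terminal embeddings.
\newblock Theoretical Computer Science 697 (2017): 1--36.

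\bibitem{K} M.~Kirszbraun.
\newblock {\"U}ber die zusammenziehende und Lipschitzsche Transformationen.
\newblock Fundamenta Mathematicae 22 (1934): 77--108.

\bibitem{MM} K.~Makarychev and Y.~Makarychev.
\newblock A union of Euclidean metric spaces is Euclidean.
\newblock Discrete Analysis 2016:14, 15~pp.

\bibitem{MN} M.~Mendel and A.~Naor.
\newblock Ultrametric skeletons.
\newblock Proc. Natl. Acad. Sci. 110, no.~48 (2013): 19256--19262.

\bibitem{OR} M.~I.~Ostrovskii and B.~Randrianantoanina.
\newblock On $L_1$-embeddability of unions of $L_1$-embeddable metric spaces and of twisted unions of hypercubes.
\newblock arXiv:2104.07828, 2021.

\bibitem{V} F.~A.~Valentine.
\newblock A Lipschitz condition preserving extension for a vector function.
\newblock American Journal of Mathematics 67 (1945): 83--93.
\end{thebibliography}
\end{document}
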